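\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ls}{\lesssim}
\newcommand{\lx}{\lessapprox}

\begin{document}
\title{The sharp range for maximal operators associated to triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the maximal operator associated to a non-degenerate triangle in $\R^d$ maps $L^{p_1}\times L^{p_2}$ to $L^r$, with $1/r=1/p_1+1/p_2$, exactly when $p_1,p_2>d/(d-1)$. This holds for every triangle if $d\ge4$, and for every triangle without a right angle if $d=3$. For $k$-simplices with $k\geq3$ we show that the analogous statement is false, and we find the critical exponent to first order in $1/d$. We also enlarge the known range in the discrete setting.
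\end{abstract}
\maketitle

\section{Introduction}

\subsection{Spherical maximal operators}
For $f:\R^d\to\R$ let $\A_*f(x)$ be the supremum of the absolute values of the means of $f$ over spheres centered at $x$. Stein \cite{St} proved for $d\geq3$ that $\A_*$ is bounded on $L^p$ when $p>d/(d-1)$. Magyar, Stein and Wainger \cite{MSW} proved that the corresponding operator $A_*$ on $\Z^d$ is bounded on $\ell^p$ when $d\geq5$ and $p>d/(d-2)$.

\subsection{Maximal operators associated to simplices}
Let $\Delta=\{v_0=0,v_1,\dots,v_k\}\subseteq\R^d$, where $d\ge k+1$ and $v_1,\dots,v_k$ are linearly independent. Put
\[
\A_t(f_1,\dots,f_k)(x)=\int_{SO(d)}\prod_{i=1}^kf_i(x+tUv_i)\,dU,\qquad \A_*=\sup_{t>0}|\A_t|.
\]
We ask for which $1\le p_i\le\infty$ one has
\begin{equation}\label{main}
\|\A_*(f_1,\dots,f_k)\|_r\le C\,\|f_1\|_{p_1}\cdots\|f_k\|_{p_k},\qquad 1/r=1/p_1+\dots+1/p_k.
\end{equation}
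The value of $r$ is forced by scaling.

If $\Delta\subseteq\Z^d$ and $t^2\in\mathbb N$, let $A_t(f_1,\dots,f_k)(x)$ be the average of $\prod f_i(x+y_i)$ over the integer solutions of $y_i\cdot y_j=t^2v_i\cdot v_j$. Let $A_*=\sup_t|A_t|$, where $t$ runs over the values for which solutions exist. For $d\ge2k+3$ and large $t$ the number of solutions is comparable to $t^{k(d-k-1)}$, by \cite{K}.

\subsection{Earlier work}
Palsson and Sovine \cite{PS} studied the equilateral triangle. They showed that \eqref{main} requires $p_1,p_2>d/(d-1)$ and holds when $r>d/(d-1)$. Cook, Lyall and Magyar \cite{CLM} went further by dominating $\A_*$ pointwise by a product of spherical maximal functions. For triangles and $d\ge4$ they obtained \eqref{main} when
\[
p_1,p_2>\frac m{m-1}\cdot\frac d{d-1},\qquad m=\lfloor d/2\rfloor .
\]
For general $k$ and $p_1=\dots=p_k=p$ their condition reads $1/p'>k(k+1)/(2d)+O_k(d^{-2})$, where $p'$ is the conjugate exponent. They proved similar results for $A_*$. Anderson, Kumchev and Palsson \cite{AKP} treated discrete equilateral triangles for $d\geq 9$ and $r>\max\{32/(d+8),(d+4)/(d-2)\}$.

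Later work concerns restricted sets of radii. For equilateral triangles and $t\in[1,2]$, Borges, Foster and Ou \cite{BFO} proved $L^2$ smoothing of any order below $(d-5)/2$. Iosevich, Palsson and Pham \cite{IPP} recently raised this to $(d-4)/2$, for $d\geq5$, and deduced $L^p$-improving bounds. As far as we know, the range in \cite{CLM} has remained the best one for \eqref{main}.

\section{Main results}

\begin{thm}\label{T1}
Let $\Delta=\{0,v_1,v_2\}\subseteq\R^d$ be a non-degenerate triangle. Suppose that $d\ge4$, or that $d=3$ and the angles at $v_1$ and $v_2$ are not right angles. Then \eqref{main} holds if and only if $p_1,p_2>d/(d-1)$.
\end{thm}

This settles the equilateral case in every dimension $d\ge3$. The statement is false in the plane, see Section \ref{ex}. It is also false for larger simplices.

\begin{thm}\label{T2}
Let $k\ge2$ and let $\Delta\subseteq\R^d$ be a non-degenerate $k$-simplex.
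\begin{itemize}
\item[(i)] If $d>k(k+1)$, then \eqref{main} holds whenever
\[\frac1{p_i'}>\frac{k-1}d\cdot\frac{d-k}{d-2k}\qquad\text{for all } i.\]
\item[(ii)] If $d\ge k+2$ and \eqref{main} holds, even with the single average $\A_1$ in place of $\A_*$, then
\[\frac{d-1}{p_1'}+\frac3{p_2'}+\dots+\frac3{p_k'}\ge k-1.\]
\end{itemize}
\end{thm}

For equal exponents, (ii) says that $1/p'\ge(k-1)/(d+3k-4)$. This exceeds $1/d$ when $k\ge3$ and $d\ge\max\{6,k+2\}$. Together, the two parts show that the critical value of $1/p'$ is $(k-1)/d+O_k(d^{-2})$. For $k=2$ and $d\ge4$, part (ii) disproves the conjecture in \cite[Remark 1]{PS} that $\A_1$ is bounded for all $p_1,p_2\ge1$.

\begin{thm}\label{T3}
Let $k\geq2$ and $d>2k(k-1)+4$, and let $\Delta\subseteq\Z^d$ be a non-degenerate $k$-simplex. If $s>(d-4)/(d-2k-2)$, then
\[A_*(f_1,\dots,f_k)(x)\le C\prod_{i=1}^kA_*(|f_i|^s)(x)^{1/s}.\]
Hence $A_*$ satisfies \eqref{main} whenever every $p_i>\frac{d-4}{d-2k-2}\cdot\frac d{d-2}$.
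\end{thm}

In these dimensions this range contains that of \cite[Theorem 3 (ii)]{CLM}. For $k=2$ and $d\ge13$ it also contains that of \cite{AKP}.

We do not settle the case of a right angle at $v_1$ or $v_2$ in $\R^3$. Nor do we find the exact range for $k\ge3$, or in $\Z^d$.

The proof of Theorem \ref{T1} assigns a frequency to each side of the triangle. Fixing a vertex turns the opposite side into a Radon transform on a sphere. In \cite{CLM} the fixed vertex is always $x$. In \cite{IPP}, following \cite{GIT}, a vertex is singled out according to the frequency. We use the vertices $v_1$ and $v_2$ together, through two weighted $L^2$ estimates. Their geometric mean is a sharp $L^{3/2}$ estimate on small blocks, and the blocks are summed by orthogonality.

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2} (i)}

The necessity in Theorem \ref{T1} is recalled in Section \ref{ex}. The positive results follow from one local estimate.

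Write $y_0=x$, $\tau=t^2$ and $D_{ij}=|y_i-y_j|^2-\tau|v_i-v_j|^2$. By rotation invariance, for continuous $f_i$,
\[
\A_t(f_1,\dots,f_k)(x)=c\,t^{k(k+1-d)}\int\prod_{i=1}^kf_i(y_i)\prod_{0\le i<j\le k}\delta(D_{ij})\,dy_1\cdots dy_k .
\]
Let $U_0,\dots,U_k$ be balls of a small fixed radius, centered at the vertices of a congruent copy of $t_0\Delta$ with $1\le t_0\le2$. Assume that $f_i$ is supported in $U_i$. When we insert smooth cutoffs we enlarge these balls by a bounded factor without comment. Given a smooth cutoff $\chi$ to $U_0$ and kernels $K_{ij}$ on $\R$, set
\[
u(x,\tau)=\chi(x)\int\prod_if_i(y_i)\prod_{i<j}K_{ij}(D_{ij})\,dy_1\cdots dy_k,\qquad
\|u\|_{p,q}=\big\|\|u(x,\cdot)\|_{L^q(\R)}\big\|_{L^p(dx)}.
\]
We write $u[K]$ or $u(f_1,\dots,f_k)$ to display the kernels or the functions.

Fix an even Schwartz function $\phi$ with $1_{[-1,1]}\le\widehat\phi\le1_{[-2,2]}$. For dyadic $\la$ let $\phi_\la=\la\phi(\la\,\cdot)$ and $\psi_\la=\phi_\la-\phi_{\la/2}$, except that $\psi_1=\phi_1$. Let $u^\la$ be the sum of the functions $u[(\psi_{\la_{ij}})]$ with $\max\la_{ij}=\la$.

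\begin{propn}\label{P1}
Suppose that $p_1=\dots=p_k=p\le2$ lies in the range of Theorem \ref{T1} or Theorem \ref{T2} (i). Then there is $c>0$ with $\|u^\la\|_{1,\infty}\ls\la^{-c}\prod\|f_i\|_p$.
\end{propn}

Assume this for now, and let $\mathcal M_j=\sup_{2^j\le t\le2^{j+1}}|\A_t|$. Let $Q$ be a unit dyadic cube, and suppose that one of $b_1,\dots,b_k$ has mean zero on every dyadic cube of side $2^{-l}$, where $l\geq0$. We claim that
\begin{equation}\label{cont}
\int_Q\mathcal M_0(b_1,\dots,b_k)\ls2^{-c'l}\prod_i\|b_i\|_{L^p(CQ)}.
\end{equation}
Cutting $CQ$ into small dyadic cubes puts us in the local setting. The terms with $\la>\Lambda$ contribute $O(\Lambda^{-c})$. The others add up to an operator whose kernel has gradient $O(\Lambda^C)$, so they contribute $O(\Lambda^C2^{-l})$. Take $\Lambda$ to be a small power of $2^l$. (The bounds are first obtained for continuous functions, and extend by positivity and density.)

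We now prove the weak type $(p,\dots,p;p/k)$ by induction on $k$. The case $k=1$ is Stein's theorem, and our hypotheses pass to the faces of $\Delta$ containing $0$. Let $\|f_i\|_p=1$ and $s>0$. Take the $L^p$ Calder\'on--Zygmund decomposition $f_i=g_i+\sum_mb_{i,m}$ at height $s^{1/k}$, where $b_{i,m}$ collects the cubes of side $2^m$. A term containing some $g_i$ is at most $Cs^{1/k}$ times the maximal operator of a face, so the inductive hypothesis handles it.

Large dilates of the selected cubes have total measure $O(s^{-p/k})$. Outside them, the remaining term is at most
\[\sum_j\sum_{l_1,\dots,l_k\ge0}\mathcal M_j(b_{1,j-l_1},\dots,b_{k,j-l_k}).\]
If $Q$ has side $2^j$, the mean $X_i$ of $|b_{i,j-l_i}|^p$ over $CQ$ is $O(s^{p/k})$. Since $p\le k$, we have $\prod X_i^{1/p}\ls s^{1-p/k}\sum X_i$. By the rescaled form of \eqref{cont}, the integral of the displayed sum is
\[\ls s^{1-p/k}\sum_{l_1,\dots,l_k}2^{-c'\max l_i}\sum_{i,j}\|b_{i,j-l_i}\|_p^p\ls s^{1-p/k}.\]
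Chebyshev's inequality gives the weak type.

Using the faces, we have weak type bounds at all points $(1/p_1,\dots,1/p_k)\in\{0,1/p\}^k$. Multilinear Marcinkiewicz interpolation \cite{GLLZ}, applied to $\Delta$ and to its faces, gives \eqref{main} for all $p_i>p$. \qed

\section{Proof of Proposition \ref{P1} for triangles}

\subsection{Notation and decomposition}
Write $y,z,f,g$ for $y_1,y_2,f_1,f_2$. Fix a small $\varepsilon>0$ and let $L=\la^\varepsilon$. The notation $X\lx Y$ means $X\le C_\varepsilon L^CY$, and $X\ll Y$ means $L^CX\le Y$ for a sufficiently large $C$. In both cases $C$ is independent of $\varepsilon$. Errors that are $O(\la^{-N})\|f\|_1\|g\|_1$ for every $N$ are called negligible and are omitted.

Up to exchanging $y$ and $z$, the function $u^\la$ is a sum of $O(\log^2\la)$ pieces $u=u[K_{01},K_{02},K_{12}]$ with kernels
\[
\begin{array}{ll}
(\psi_\mu,\psi_\nu,\phi_{\la/2}),\ \ \mu=\la;\qquad&(\psi_\mu,\psi_\nu,\psi_\la),\ \ \mu\nu>\la;\\[2pt]
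(\psi_\mu,\phi_\nu,\psi_\la),\ \ \mu\nu=\la;&(\phi_\mu,\phi_\nu,\psi_\la),\ \ \mu=\nu,\ \ \la\le\mu\nu\le2\la.
\end{array}
\]
Here $\la\ge\mu\ge\nu\geq1$ are dyadic, and the last two types collect the low frequencies. Fix one piece and put
\[
\si=\mu/\la,\qquad\rho=\nu/\la,\qquad\kappa=\mu\nu/\la=\mu\rho=\nu\si\ge1 .
\]
Call the piece \emph{exceptional} if the angle at $v_1$ is right and $\si\ll1$. Let $q=4$ for exceptional pieces and $q=3$ otherwise. Our hypotheses give $q\le d$.

The gradients $\nabla_xD_{01}$ and $\nabla_xD_{02}$ are linearly independent, so
\begin{equation}\label{trans}
\int\chi(x)\,|K_{01}(D_{01})K_{02}(D_{02})|\,dx\ls\|K_{01}\|_1\|K_{02}\|_1 .
\end{equation}
Bernstein's inequality in $\tau$, followed by integration in $x$ and then in $\tau$, gives
\begin{equation}\label{L1}
\|u\|_{1,\infty}\ls\la\|u\|_{1,1}\ls\la\|f\|_1\|g\|_1 .
\end{equation}
We also need the classical $L^2$ bound for Radon transforms on the sphere.

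\begin{lem}\label{pin}
Let $\{i,j,m\}=\{0,1,2\}$, and let $S,S'$ be spheres with a common center in $U_m$. Let $F$ and $G$ be supported in $S\cap U_i$ and $S'\cap U_j$. Let $K=n\Psi(n\,\cdot)$, where $n\geq1$ and $\Psi$ lies in a bounded set of Schwartz functions. Suppose that $\widehat\Psi=0$ on $[-\frac12,\frac12]$, or that one of $F,G$ has support of diameter $\lx1/n$. Then, uniformly in $a\in\R$,
\[
\Big|\int_S\int_{S'}F(w)G(w')K(|w-w'|^2-a)\Big|\lx n^{-(d-2)/2}\|F\|_{L^2(S)}\|G\|_{L^2(S')}.
\]
\end{lem}

\begin{proof}
The cosine $s$ of the angle between $w$ and $w'$, seen from the center, stays in a compact subset of $(-1,1)$. So we may insert a smooth cutoff in $s$. In the second case the row and column integrals of the kernel are $\ls1$ and $\lx n^{2-d}$, and Schur's test applies.

In the first case use the Funk--Hecke formula. The eigenvalue in degree $l$ is the integral in $s$ of the kernel against a fixed smooth weight and the Gegenbauer polynomial $G_l$, normalized by $G_l(1)=1$. On compact subsets of $(-1,1)$ one has $|G_l^{(N)}|\ls(1+l)^{N-(d-2)/2}$, see \cite{Sz}. This suffices when $l\ge n$. When $l<n$, integrating by parts $N$ times gains the factor $((1+l)/n)^N$.
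\end{proof}

The main estimate is the following one, which is proved in Section \ref{tube}.

\begin{propn}\label{P2}
If $f$ and $g$ are supported in a common tube of radius $\lx\si$, then
\[\|u\|_{1,2}\lx\la^{-(d-2)/q}\mu^{1/2-2/q}\|f\|_{q'}\|g\|_{q'}.\]
\end{propn}

\subsection{Summing over tubes}
We deduce that, for general $f$ and $g$,
\begin{equation}\label{piece}
\|u\|_{1,\infty}\lx\la^{1-d/q}\|f\|_{q'}\|g\|_{q'}.
\end{equation}
If $1\lx\si$, one tube suffices, and we use $\|u\|_{1,\infty}\ls\la^{1/2}\|u\|_{1,2}$. So let $\si\ll1$, in which case $K_{12}=\psi_\la$.

Split $f=\sum f_\xi$ and $g=\sum g_\eta$ smoothly into frequency cubes of side $\mu$, centered at $\xi,\eta\in\mu\Z^d$, and cut the parts off smoothly to $U_1$ and $U_2$. Split them further, smoothly, into spatial cubes $Y,Z$ of side $\si$ with centers $y_Y,z_Z$. Write $\psi_\la(D_{12})$ as an integral of $e^{i\theta D_{12}}$ over $|\theta|\sim\la$.

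The gradient of $\theta|y-z|^2$ varies by $O(\mu)$ on $Y\times Z$, and its second derivatives are $O(\la)=O(\mu^2)$. Each derivative of the cutoffs and of the other two kernels costs $O(\mu)$. By non-stationary phase in $y$ and in $z$, a contribution is negligible unless
\begin{equation}\label{match}
|\xi+2\theta(y_Y-z_Z)|+|\eta-2\theta(y_Y-z_Z)|\ls L\mu .
\end{equation}
Thus $|\xi|\sim\la$, $|\xi+\eta|\lx\mu$, and $y_Y-z_Z$ makes an angle $\lx\si$ with $\pm\xi$. Grouping the cubes $Y$ into tubes parallel to $\xi$, we obtain
\[u=\sum_{\xi,\eta,T}u_{\xi,\eta,T},\qquad u_{\xi,\eta,T}=u(f_{\xi,T},g_{\eta,T}).\]
Here $T$ runs over tubes parallel to $\xi$, of radius $\lx\si$ and overlap $\lx1$, and $|f_{\xi,T}|\le|f_\xi|1_T$, $|g_{\eta,T}|\le|g_\eta|1_T$.

Let $I$ be an interval of length $\si$ and let $\tau\in3I$. The decay of $\psi_\la$ determines $|y_Y-z_Z|$ to within $\lx\si$. Then \eqref{match} confines $\theta$ to an interval of length $\lx\mu$ that depends only on $\xi$ and $I$. So on $3I$ the function $u_{\xi,\eta,T}(x,\cdot)$ agrees, up to a negligible error, with a function of size $\la^C\|f\|_1\|g\|_1$ whose spectrum lies in an interval of length $L^C\mu$. Since $\mu\si\ge1$, Bernstein's inequality applies locally and gives
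\[\|u_{\xi,\eta,T}\|_{1,\infty}\lx\mu^{1/2}\|u_{\xi,\eta,T}\|_{1,2}.\]

Finally, for $1\le p\le2$,
\begin{equation}\label{tubesum}
\sum_{\xi,\eta,T}\|f_\xi\|_{L^p(T)}\|g_\eta\|_{L^p(T)}\lx\si^{-(1-2/p')}\|f\|_p\|g\|_p .
\end{equation}
For $p=2$ this follows from Cauchy--Schwarz and Plancherel. For $p=1$, all the $|f_\xi|$ are bounded by the convolution of $|f|$ with one $L^1$-normalized bump, and likewise for $g$. Moreover a pair $(y,z)\in U_1\times U_2$ lies in $T\times T$ for $\lx1/\si$ triples $(\xi,\eta,T)$. The remaining cases follow by interpolating the bilinear map $(f,g)\mapsto(1_Tf_\xi\otimes1_Tg_\eta)\in\ell^1(L^p(\R^{2d}))$.

Proposition \ref{P2} now gives \eqref{piece}, because $\la^{-(d-2)/q}(\mu/\si)^{1-2/q}=\la^{1-d/q}$.

\subsection{Conclusion}
Since $q\le d$, we may interpolate \eqref{L1} with \eqref{piece} and sum over the pieces. For every $\varepsilon>0$ this gives
\[\|u^\la\|_{1,\infty}\ls_\varepsilon\la^\varepsilon\|f\|_{d/(d-1)}\|g\|_{d/(d-1)}.\]
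By one more interpolation, it suffices to prove $\|u^\la\|_{1,\infty}\ls\la^{-c}$ when $|f|,|g|\le1$.

Consider $u=u[\psi_\alpha,\psi_\beta,\psi_\gamma]$ with $\max\{\alpha,\beta,\gamma\}=\la$. Lemma \ref{pin}, with center $x$, gives $|u|\lx\gamma^{-1/2}$. So we may assume that $\gamma\le\la^{1/10}$ and, by symmetry, that $\alpha=\la$. Fourier inversion for $\psi_\alpha$ and $\psi_\gamma$ gives
\[
\sup_\tau|u(x,\tau)|\ls\int_{|\theta|\sim\la}\int_{|\theta'|\ls\gamma}\sup_{z\in U_2}|\widehat F(2\theta x+2\theta'z)|\,d\theta'd\theta,\qquad F(y)=f(y)e^{i(\theta+\theta')|y|^2}.
\]
By Sobolev's inequality on a ball of radius $O(\gamma)$ and Plancherel's theorem, the integrand has $L^2(dx)$ norm $O((\gamma/\la)^{d/2})$. Hence $\|u\|_{1,\infty}\ls\la\gamma(\gamma/\la)^{d/2}\le\la^{-1/4}$. \qed

\section{Proof of Proposition \ref{P2}}\label{tube}

If functions $u_j(x,\tau)$ have supports with overlap $\lx1$ and $1\le p\le2$, then
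\begin{equation}\label{orth}
\Big\|\sum_ju_j\Big\|_{p,2}^p\lx\sum_j\|u_j\|_{p,2}^p .
\end{equation}
We will also obtain \eqref{orth} for certain overlapping functions, by orthogonality.

\subsection{The estimate on a block}

\begin{lem}\label{block}
In the setting of Proposition \ref{P2}, suppose also that $f$ is supported in a cube of side $\rho$. Then, for all $d\ge3$,
\begin{align}
\|u\|_{3/2,2}&\lx\la^{-(d-2)/3}\mu^{-1/6}\|f\|_{3/2}\|g\|_{3/2},\label{B3}\\
\|u\|_{4/3,2}&\lx\la^{-(d-2)/4}\kappa^{-(d-3)/4}\|f\|_{4/3}\|g\|_{4/3}.\label{B4}
\end{align}
\end{lem}

\begin{proof}
Split $g$ into annuli of width $\rho$ about the cube. Each part of $u$ is negligible unless $\tau$ lies in an interval $I$ of length $\lx\rho$, and these intervals have overlap $\lx1$. By \eqref{orth} we may consider one annulus and restrict $\tau$ to $I$.

After normalizing $f$ and $g$, the trivial bound $\la^C\|f\|_1\|g\|_1$ disposes of all but $O(\log\la)$ of their dyadic level sets. So assume $|f|\le1_E$ and $|g|\le1_F$, where $|y-z|^2$ varies by $O(\rho)$ on $E\times F$. We must prove the estimates with $1_E$ and $1_F$ on the right.

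Choose a Schwartz function $\Phi$, with compactly supported Fourier transform, such that $|K_{01}|\le\Phi_\mu$ and $|K_{02}|\le\Phi_\nu$. Define
\[a(x,\tau)=\int_E\Phi_\mu(D_{01})\,dy,\qquad b(x,\tau)=\int_F\Phi_\nu(D_{02})\,dz .\]
All integrals in $x$ below are over $U_0$.

\emph{Step 1: weighted estimates.} Let $V_1=|u|/a^{1/2}$ and $V_2=|u|/b^{1/2}$. We claim that
\begin{equation}\label{V}
\|V_1\|_{2,2}^2\lx\nu^{2-d}|E||F|,\qquad\|V_2\|_{2,2}^2\lx\mu^{2-d}|E||F|.
\end{equation}
Pair $u$ with a function $H(x,\tau)$, fix $y$ and $\tau$, and use polar coordinates about $y$ for $x$ and $z$. By Lemma \ref{pin}, and Cauchy--Schwarz in the two radii, the integral in $(x,z)$ is
\[
\lx\nu^{-(d-2)/2}\Big(\int|H|^2\Phi_\mu(D_{01})\,dx\Big)^{1/2}\Big(\int_F|K_{12}(D_{12})|\,dz\Big)^{1/2}.
\]
The lemma applies also when $K_{02}=\phi_\nu$, since $F$ then meets each sphere in a set of diameter $\lx\si\ls1/\nu$. Cauchy--Schwarz in $(y,\tau)\in E\times\R$ gives $|\iint uH|^2\lx\nu^{2-d}|E||F|\iint|H|^2a$, which is the first bound. For the second, fix $z$ instead, and note that $\rho\ls1/\mu$ when $K_{01}=\phi_\mu$.

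\emph{Step 2: the weights.} We claim that
\begin{equation}\label{ab}
\int\sup_Iab\,dx\lx\kappa|E||F|,\qquad\int\sup_Iab\min\{a,b\}\,dx\lx\rho^{d-1}|E||F|.
\end{equation}
Let $w=(1+\operatorname{dist}(\tau,I)/\rho)^{-2}$, so that $\int w\lx\rho$. If $v(\tau)$ has spectrum in $[-Cn,Cn]$ and $n\ge1/\rho$, then
\begin{equation}\label{bern}
\sup_I|v|\ls n\int|v|\,w\,d\tau .
\end{equation}
Taking $v=ab$ and $n=\mu$, and using \eqref{trans}, gives the first bound.

For the second, let $n_0=1/\rho$. Decompose $a=\sum a_n$ and $b=\sum b_m$ over dyadic $n,m\ge n_0$, by convolving $\Phi_\mu$ and $\Phi_\nu$ with $\phi_{n_0},\psi_{2n_0},\psi_{4n_0},\dots$. There are $O(\log\la)$ non-zero terms. Selecting the largest term of each sum gives
\[ab\min\{a,b\}\lx\sum_{n\ge m}|a_n^2b_m|+\sum_{m>n}|a_nb_m^2|.\]
Fix $\tau$, a point $z\in F$ and a sphere $S$ centered at $z$. Slice $E$ by the spheres $S_s$ of radius $s$ centered at $z$. These radii fill an interval of length $O(\rho)$, so Lemma \ref{pin} gives
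\[
\|a_n\|_{L^2(S\cap U_0)}\lx n^{-(d-2)/2}\int\|1_E\|_{L^2(S_s)}\,ds\ls n^{-(d-2)/2}(\rho|E|)^{1/2}.
\]
For $n=n_0$ we used that $E$ has diameter $O(1/n_0)$. The kernel defining $b_m$ has $L^1$ norm $O(1)$. Integrating over the radius of $S$ and over $z\in F$, we get
\[\int|a_n^2b_m|\,dx\lx\rho\,n^{2-d}|E||F|.\]
If $n\ge m$, then \eqref{bern} applies to $a_n^2b_m$, and since $d\geq3$,
\[\int\sup_I|a_n^2b_m|\,dx\lx\rho^2n^{3-d}|E||F|\le\rho^{d-1}|E||F|.\]
The terms with $m>n$ are treated in the same way, with spheres centered at $y\in E$. There $m>n_0$, so the first case of Lemma \ref{pin} applies.

\emph{Step 3.} We have the pointwise bounds
\[
|u|=(ab)^{1/4}(V_1V_2)^{1/2},\qquad|u|\le(ab\min\{a,b\})^{1/6}\big(V_1^{2/3}V_2^{1/3}+V_1^{1/3}V_2^{2/3}\big).
\]
H\"older's inequality, \eqref{V}, \eqref{ab} and $\nu\le\mu$ now give
\[
\|u\|_{4/3,2}^4\lx\kappa(\mu\nu)^{2-d}(|E||F|)^3,\qquad\|u\|_{3/2,2}^6\lx\rho^{d-1}(\mu\nu^2)^{2-d}(|E||F|)^4 .
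\]
The two constants equal $\kappa^{3-d}\la^{2-d}$ and $\kappa^{3-d}\la^{2(2-d)}\mu^{-1}$.
\end{proof}

\subsection{Projections onto spherical waves}
Let $n\ge2$, and let $U,U'\subseteq\R^n$ be small balls at distance $\sim1$, with the line through their centers nearly parallel to $e_n$. Write $z=(z',z_n)$. For $c\in U$ we use the coordinates $\Gamma_c(z)=(s,z')$ on $U'$, where $s=|z-c|^2$. Let $J_c$ be the Jacobian.

Take a radial frequency $1\le\Lambda\le\la$ and an angular bandwidth $L\le W\lx\la$, and set $\varrho=W/\Lambda$. Let $m(\theta,\xi)$ be a real, even bump function adapted to $\{|\theta|\sim\Lambda,\ |\xi|\ls W\}$. We require $m=1$ when $\Lambda/8\le|\theta|\le8\Lambda$ and $|\xi|\le W$. Let $P_c$ be the operator with kernel
\[\chi_{U'}(z)\chi_{U'}(w)\,(J_c(z)J_c(w))^{1/2}\,\check m(\Gamma_cz-\Gamma_cw),\]
where $\chi_{U'}$ is a smooth cutoff to $U'$. It is symmetric and uniformly bounded on every $L^p$.

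The operator $P_c$ reproduces waves emitted near $c$. Let $y\in U$ and
\[K(z)=A(z)\,\psi_\Lambda(|z-y|^2-a),\]
where $A$ is supported in $U'$ and $|A|\le\la^C$. Suppose that each $s$-derivative of $A$ costs $O(\Lambda/L)$ and each $z'$-derivative costs $O(W/L)$. Suppose also that, on the support of $A$,
\begin{equation}\label{foc}
\Lambda\big(|y'-c'|+|y_n-c_n||z'-c'|\big)\ls W/L,\qquad\Lambda|y_n-c_n|\ls(W/L)^2 .
\end{equation}
Then
\begin{equation}\label{rep}
P_cK=K+O(\la^{-N}).
\end{equation}
Indeed, in the coordinates $\Gamma_c$ the derivative $\partial_s|z-y|^2$ is close to $1$, and
\[\nabla_{z'}|z-y|^2=-2(y'-c')+2(y_n-c_n)\frac{z'-c'}{z_n-c_n}.\]
The higher $z'$-derivatives are $O(|y_n-c_n|)$. Integration by parts shows that the Fourier transform of $J_c^{-1/2}K$ in these coordinates is negligible where $m\ne1$.

Part (iii) of the next lemma is a variant of the $L^2$ estimate of Kolasa and Wolff \cite{KW} for spheres with distinct radii.

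\begin{lem}\label{proj}
Let $1<p\le2$, and let $\mathcal C\subseteq U$ have $\lx1$ points in each ball of radius $\varrho$. The sums below are over $c\in\mathcal C$.
\begin{itemize}
\item[(i)] If $\eta_c(z,\tau)=\widehat\phi((|z-c|^2-R(\tau))/\varrho)$ for some function $R$, then
\[\Big\|\sum\eta_cP_cv_c\Big\|_{p,2}^p\lx\sum\|v_c\|_{p,2}^p.\]
\item[(ii)] If $\mathcal C$ lies in a hyperplane orthogonal to $e_n$, then $\sum\|P_cg\|_p^{p'}\lx\|g\|_p^{p'}$.
\item[(iii)] If $n\ge3$ and each slab $\{|c_n-a|\le\varrho\}$ contains $\lx1$ points of $\mathcal C$, then $\sum\|P_cg\|_p^{p'}\lx W\|g\|_p^{p'}$.
\end{itemize}
\end{lem}

\begin{proof}
The endpoint $p=1$ is trivial, with a supremum over $c$ in (ii) and (iii). By interpolation we may take $p=2$, and then fix $\tau$. We use Schur's test.

Let $c\ne\tilde c$ and $\delta=|c-\tilde c|$. Let $\omega(z)$ be the distance from $z$ to the line through $c$ and $\tilde c$. For a cutoff $\eta$, the inner product $\langle\eta P_cv,P_{\tilde c}\tilde v\rangle$ is a superposition, of total mass $O(\la^C)\|v\|_2\|\tilde v\|_2$, of integrals
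\[\int\eta A\,e^{i(\theta|z-c|^2-\tilde\theta|z-\tilde c|^2)}\,dz,\qquad|\theta|\sim\Lambda,\]
where derivatives of $A$ cost $O(W)$. In the coordinates $\Gamma_{\tilde c}$, the $z'$-gradient of the phase has size $\sim\Lambda\delta\omega$, and its higher $z'$-derivatives are $O(\Lambda\delta)$.

In (ii) we have $\omega\sim1$, so $P_cP_{\tilde c}$ is negligible when $\delta\ge L\varrho$.

In (i) take $\eta=\eta_c\eta_{\tilde c}$ and $\delta\ge L\varrho$. On the support of $\eta$ we have $|(z-\tilde c)\cdot(c-\tilde c)|\ls\varrho+\delta^2$, so again $\omega\sim1$. The $z'$-derivatives of $\eta$ cost $O(\delta/\varrho)=O(\Lambda\delta/L)$. Hence $P_c\eta P_{\tilde c}$ is negligible.

In (iii) let $\delta\ge W^2/\Lambda$ and $h=L(\Lambda\delta)^{-1/2}$. A smooth cutoff to $\{\omega\ge h\}$ contributes negligibly. The set $\{\omega\le2h\}\cap U'$ meets each sphere centered at $c$ or $\tilde c$ in a cap of radius $O(h)$. By Bernstein's inequality in $z'$, its contribution is $O((Wh)^{n-1})\|v\|_2\|\tilde v\|_2$. Since $n\geq3$, we get $\|P_cP_{\tilde c}\|\lx\min\{1,W\varrho/\delta\}$. The sum of this over $\tilde c$ is $\lx W$.
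\end{proof}

\subsection{Summing the blocks}
Let $T$ be the tube. When $\si\ll1$ we take its axis parallel to $e_d$, and we write $P_c^z$ for the projections in the variable $z$ with $\Lambda=\la$ and $W=L^C\nu$. Suppose that $c\in T$ and that $\tilde f$ is supported where $|y'-c'|\ls\rho$ and $|y_d-c_d|\ls\rho/\si$. Then
\begin{equation}\label{gproj}
u(\tilde f,g)=u(\tilde f,\chi_TP_c^zg),
\end{equation}
where $\chi_T$ is a smooth cutoff to $T\cap U_2$. This is \eqref{rep} with $A=\chi_TK_{02}(D_{02})$, whose derivatives cost $O(\nu)$. Condition \eqref{foc} holds because $\la\rho=\nu$ and $\la\rho/\si\le\nu^2$.

\smallskip
\emph{Case 1: the piece is not exceptional.} We prove \eqref{B3} without the restriction to a cube, which suffices.

Split $f$ into cubes of side $\rho/\si=\nu/\mu$. We claim that the resulting parts of $u$ satisfy \eqref{orth}. If $\mu\lx\nu$, there are $\lx1$ cubes. Otherwise $K_{01}=\psi_\mu$. Use the projections in the variable $x$, with axis through $U_0$ and $U_1$, and with $\Lambda=\mu$ and $W=L\nu$. Apply \eqref{rep} with $A=\chi K_{02}(D_{02})$. Together with the decay of $\psi_\mu$, it shows that the part coming from a cube containing $c$ is reproduced by $\eta_cP_c$, where $R(\tau)=\tau|v_1|^2$. Lemma \ref{proj} (i) proves the claim.

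So we may assume that $f$ is supported in one such cube. If $1\lx\si$, Lemma \ref{block} finishes the proof. Otherwise $\si\ll1$, and the angle at $v_1$ is not right. Split the cube into columns $N_c$ parallel to $e_d$, with cross-sections of side $\rho$. Choose the points $c\in N_c$ in one hyperplane orthogonal to $e_d$.

Split a column into cubes $B$ of side $\rho$, with centers $c_B$. The contribution of $B$ is negligible unless $\big||x-c_B|^2-\tau|v_1|^2\big|\lx\rho$. As the angle is not right, $|(x-c_B)\cdot e_d|\gtrsim1$, so these sets have overlap $\lx1$ along the column. By \eqref{gproj}, \eqref{orth} and \eqref{B3},
\[
\|u(f1_{N_c},g)\|_{3/2,2}\lx\la^{-(d-2)/3}\mu^{-1/6}\|f1_{N_c}\|_{3/2}\|P_c^zg\|_{3/2}.
\]
Sum over $c$ using H\"older's inequality and Lemma \ref{proj} (ii).

\smallskip
\emph{Case 2: the piece is exceptional.} Now $d\ge4$. Let $f^j$ be the restriction of $f$ to the layer $j\rho\le y_d<(j+1)\rho$, and split each layer into cubes $B$ of side $\rho$.

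We claim that the functions $u(f1_B,g)$ from one layer satisfy \eqref{orth}. If $\mu\lx\nu$, then $\lx1$ of these cubes meet $T$. Otherwise fix $x_d$, and use the projections in the variable $x'\in\R^{d-1}$ with $\Lambda=\mu$ and $W=L^C\kappa$. Condition \eqref{foc} holds because $\mu\rho=\kappa$. Since $|z'-c_B'|\lx\si$, derivatives of $K_{02}(D_{02})$ along the spheres about $c_B'$ cost $\lx\nu\si=\kappa$. Its radial derivatives cost $O(\nu)$. So \eqref{rep} applies, and Lemma \ref{proj} (i), with $R(\tau)=\tau|v_1|^2-(x_d-j\rho)^2$, proves the claim.

Because the angle at $v_1$ is right, $D_{01}+D_{12}-D_{02}=2(x-y)\cdot(z-y)$. Since $1/\nu\le\si$, the function $u(f^j,g)$ is therefore negligible unless $|x_d-j\rho|\lx\si$. H\"older's inequality, \eqref{orth}, \eqref{gproj} and \eqref{B4} give
\[
\|u(f^j,g)\|_{1,2}\lx\si^{1/4}\la^{-(d-2)/4}\kappa^{-(d-3)/4}\|f^j\|_{4/3}\max_B\|P^z_{c_B}g\|_{4/3},
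\]
where the maximum is over the layer. Sum over $j$ using H\"older's inequality and Lemma \ref{proj} (iii). This costs a factor $\nu^{1/4}$, and $(\si\nu)^{1/4}\kappa^{-(d-3)/4}=\kappa^{(4-d)/4}\le1$. \qed

\section{Proof of Proposition \ref{P1} for $k$-simplices}

Fix $u=u[(\psi_{\la_e})]$, where $e$ runs over the edges of $\Delta$ and $\max\la_e=\la$. Let $\Pi$ and $\gamma$ be the product and the maximum of the $\la_{ij}$ with $1\le i<j\leq k$. The proof of \eqref{L1}, with the edge of frequency $\gamma$ used for the integration in $\tau$, gives
\[\|u\|_{1,\infty}\ls(\la/\gamma)\,\Pi\prod_i\|f_i\|_1 .\]
Next, write each kernel as a Fourier integral and take absolute values, which removes $\tau$ as in \cite{MSW}. Pair the integrand with a bounded function of $x$. Plancherel's theorem in the two variables of an edge $e$, with the others fixed, gives
\[\|u\|_{1,\infty}\ls\la_e^{-d/2}\,\Pi\prod_i\la_{0i}\ \prod_{i\in e}\|f_i\|_2\prod_{i\notin e}\|f_i\|_1 .\]
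Interpolate, giving the estimate for $e$ the weight $2\omega_e/d$. Suppose that $\Theta=\frac2d\sum\omega_e\le1$. For $1/p_i'=\frac1d\sum_{e\ni i}\omega_e$ we obtain the constant
\begin{equation}\label{const}
(\la/\gamma)\,\Pi\prod_i\la_{0i}^\Theta\prod_e\la_e^{-\omega_e}.
\end{equation}

Let $w_0=k(k-1)/(d-2k)$. Then $w_0<1$, and $w_0$ solves $\frac2d(\binom k2+kw_0)=w_0$. Take $w$ slightly larger than $w_0$, and put $\omega_{0i}=w$ and $\omega_{ij}=1+\varepsilon$ for $i,j\geq1$. For small $\varepsilon$ we have $\Theta<w<1$. If $\la=\gamma$, then \eqref{const} is $O(\la^{-c})$. Otherwise, say $\la=\la_{01}$. Move one unit of weight from $\omega_{12}$ to $\omega_{01}$. This replaces $\la/\gamma$ by $\la_{12}/\gamma\le1$, so \eqref{const} is again $O(\la^{-c})$.

In both cases $d/p_i'\le(k-1)(1+\varepsilon)+w$. This can be made arbitrarily close to $k-1+w_0=(k-1)(d-k)/(d-2k)$. Larger exponents $p_i$ follow because the supports are bounded. \qed

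\section{Proof of Theorem \ref{T3}}

As in \cite{CLM}, we fix $x$ and $t$. Let $m_i$ be normalized counting measure on $S_i=\{y\in\Z^d:|y|=t|v_i|\}$, which has $\sim t^{d-2}$ points. Write $e(s)=e^{2\pi is}$ and $F_i=f_i(x+\cdot)$. Then
\begin{equation}\label{circle}
|A_t(f_1,\dots,f_k)(x)|\ls t^{k(k-1)}\int_{[0,1]^{\binom k2}}\Big|\int e\Big(\sum_{i<j}\theta_{ij}y_i\cdot y_j\Big)\prod_iF_i(y_i)\,dm_i(y_i)\Big|\,d\theta .
\end{equation}
Choose an integer $N\sim t$ with $N\ge4\operatorname{diam}S_i$ for all $i$. By Dirichlet's theorem, each $\theta$ can be written as $a/q+\beta$ with $(a,q)=1$, $q\le N$ and $|\beta|\le1/(qN)$. Put $h(\theta)=q(1+t^2|\beta|)\ls t$. The proof of the next lemma follows that of the double large sieve \cite{BI}.

\begin{lem}
For $i\ne j$ and $d\geq5$,
\[\Big|\iint F(y)G(z)e(\theta y\cdot z)\,dm_i\,dm_j\Big|\ls h(\theta)^{-(d-4)/2}\|F\|_{L^2(m_i)}\|G\|_{L^2(m_j)}.\]
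\end{lem}

\begin{proof}
Let $M=qt/h$. A \emph{cell} is the intersection of a residue class modulo $q$ with a ball of radius $O(M)$. If a cell contains $y\in S_i$, then its points on $S_i$ are of the form $y+qn$, with $|n|\ls t/h$ and $q|n|^2+2y\cdot n=0$. For $P\sim t/h$, $P\geq1$, their number is
\[\ls\int_0^1\sup_\gamma\Big|\sum_{l\in\Z}e^{-l^2/P^2}e(\alpha l^2+\gamma l)\Big|^d\,d\alpha\ls P^{d-2}.\]
Here we used the standard bound $O(P\,(q'(1+P^2|\alpha-a'/q'|))^{-1/2})$ for the theta sum on the Farey arcs of order $P$. So each cell has $m_i$-measure and $m_j$-measure $O(h^{2-d})$.

Write $F=F_1\eta$, where $|\eta|\sim1$ on $S_i$, and $\widehat\eta$ is $O(t^d)$ and supported in $|\zeta|\le1/(8N)$. Then, on $\mathbb T^d$,
\[|\widehat{Fm_i}(\xi)|^2\ls t^d\int_{|\zeta-\xi|\le1/(8N)}|\widehat{F_1m_i}(\zeta)|^2\,d\zeta .\]
We apply this with $\xi=-\theta z$ for $z\in S_j$. Suppose that $z$ and $\tilde z$ give rise to the same $\zeta$. Then $a(z-\tilde z)/q$ lies within $1/(2q)$ of $\Z^d$, so $z\equiv\tilde z\pmod q$. It follows that $|\beta(z-\tilde z)|\le1/(4N)$, so $|z-\tilde z|\ls M$. Thus the points $z$ belonging to one $\zeta$ lie in a single cell.

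All the points $\zeta$ that occur lie within $O(1/M)$ of $q^{-1}\Z^d$. The indicator of this set is majorized by a Fej\'er kernel in $q\zeta$, with Fourier coefficients of size $O((q/M)^d)$ supported in $\{n\in q\Z^d:|n|\ls M\}$. By Schur's test,
\[\int|\widehat{Fm_i}(-\theta z)|^2\,dm_j(z)\ls t^dh^{2-d}\cdot(q/M)^dh^{2-d}\|F\|_2^2=h^{4-d}\|F\|_2^2 .\qedhere\]
\end{proof}

Apply the lemma to each pair $i<j$ in \eqref{circle}, with the other functions in $L^1$. Take $\omega$ slightly larger than $2$, and interpolate with the trivial $L^1$ bound, giving each pair the weight $2\omega/(d-4)$. The total weight is less than $1$ because $d>2k(k-1)+4$. The inner integral in \eqref{circle} is therefore
\[\ls\prod_{i<j}h(\theta_{ij})^{-\omega}\prod_i\|F_i\|_{L^s(m_i)},\qquad\frac1{s'}=\frac{(k-1)\omega}{d-4}.\]
Since $t^2\int_0^1h^{-\omega}\,d\theta\ls\sum_qq^{1-\omega}<\infty$, the pointwise bound follows. H\"older's inequality and \cite{MSW} give the norm estimate. \qed

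\section{Examples}\label{ex}

\subsection{Necessity in Theorem \ref{T1}}
We use Stein's example, as in \cite{PS}. Let $f_1(y)=|y|^{1-d}/\log(1/|y|)$ for $|y|<1/2$, and $f_1=0$ elsewhere. Then $f_1\in L^p$ for $p\le d/(d-1)$. Let $f_2$ be the indicator of a large ball. Choosing $t=|x|/|v_1|$ shows that $\A_*(f_1,f_2)(x)=\infty$ for $1\le|x|\le2$.

\subsection{Proof of Theorem \ref{T2} (ii)}
The example adapts Lenz's construction for unit distances \cite{E}. Let $G=SO(2)\times SO(d-2)$ act on $\R^2\times\R^{d-2}$. Let $h$ be the height of $v_1$ over the face $v_2,\dots,v_k$, and let $0<a<h$.

Place a copy $w_2,\dots,w_k$ of this face in $\R^{d-2}$. Arrange that the foot of the altitude is the point of its affine hull nearest to $0$, at distance $(h^2-a^2)^{1/2}$. With $w_1=ae_1$, the vectors $w_1,\dots,w_k$ are linearly independent and form a congruent copy of $v_1,\dots,v_k$.

The congruent copies $(x,y_1,\dots,y_k)$ of $\Delta$ form a manifold of dimension $(k+1)d-\binom{k+1}2$. Let $\Sigma$ consist of those for which $(y_1,\dots,y_k)$ lies in the $G$-orbit of $(w_1,\dots,w_k)$. This orbit has dimension $1+(k-1)(d-2)-\binom k2$, and over each of its points $x$ runs through a $(d-k)$-sphere. So $\Sigma$ has codimension $d+2k-3$.

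We check that the map $\Sigma\to\R^d$ given by $x$ is a submersion somewhere. Let $n$ be a unit vector in the span of the $w_i$ that is orthogonal to all $w_i-w_j$. On the sphere over $(w_1,\dots,w_k)$, the pair $(x\cdot n,x_2)$ fills a disc, because $d-k\ge2$. On this sphere $x_1$ and $|x|^2$ are affine functions of $x\cdot n$. The second is non-constant, since the affine hull of the $w_i$ misses $0$. Hence $|x|^2$ and $x_1^2+x_2^2$ are independent at a generic point. The group $G$ supplies the other $d-2$ directions.

Let $f_i$ be the indicator of the $\delta$-neighborhood of $Gw_i$. Its support has measure $\sim\delta^{d-1}$ if $i=1$, and $\sim\delta^3$ if $i\ge2$. By the submersion property, $\A_1(f_1,\dots,f_k)\gtrsim\delta^{d+2k-3}$ on a fixed ball. Letting $\delta\to0$ gives
\[\frac{d-1}{p_1}+\frac3{p_2}+\dots+\frac3{p_k}\le d+2k-3,\]
which is the stated condition. \qed

\subsection{Triangles in the plane}
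The definition of $\A_*$ also makes sense for $d=k=2$. Rotate $\Delta$ so that $v_1-v_2$ is horizontal. Let $E_2$ be the $C\delta$-neighborhood of a long horizontal segment, and let
\[E_1=\{y\in E_2:\operatorname{dist}(y\cdot v_1,\delta\Z)\le C\delta^2\}.\]
Then $|E_1|\sim\delta^2$ and $|E_2|\sim\delta$. For each $x$ in a fixed ball we can choose $t\sim1$ so that $x+tv_1$ and $x+tv_2$ lie within $O(\delta)$ of the segment, and $(x+tv_1)\cdot v_1\in\delta\Z$. Rotations through angles at most $\delta$ keep these two points in $E_1$ and $E_2$ respectively. So $\A_*(1_{E_1},1_{E_2})\gtrsim\delta$ on the ball, and \eqref{main} forces $2/p_1+1/p_2\le1$. In particular, the condition $p_1,p_2>2$ is not sufficient.

\end{document}
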